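# Optimal synchronizability of networks with prescribed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well a large network of oscillators can synchronize when its degrees are prescribed and only the wiring is free. For a power law with exponent $\gamma>2$ and large minimum degree $\delta$, we prove that the best algebraic connectivity falls short of $\delta$ by a bounded amount, whereas earlier guarantees lose an amount of order $\sqrt\delta$. The shortfall lies between $0.235$ and $0.292$ for $\gamma=3$, and is asymptotic to $0.757\ldots\times\gamma$ for large $\gamma$. When the degrees are spread on the scale $\sqrt\delta$, we obtain the exact leading term of the shortfall and an optimal mixing matrix. In both cases we prove that every optimal network is disassortative, in a sense made precise below.

---

Power grids, neural tissue and sensor arrays are all modelled as coupled oscillators, and the pattern of couplings decides whether the units can follow one trajectory. For identical units this pattern enters through the Laplacian eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$. A small eigenratio $R=\lambda_N/\lambda_2$ gives a wide range of stable coupling strengths [1]. Broad degree distributions make $R$ large [2].

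Once the degrees are fixed, one can still choose which nodes to link. A network is *disassortative* when its links tend to join nodes of unlike degree, as measured for instance by Newman's coefficient $r$ [3]. Di Bernardo, Garofalo and Sorrentino [4] observed that such mixing lowers $R$ in scale-free networks, and supported this with Cheeger-type estimates. They also saw negative correlation emerge when $\lambda_2$ was maximized by simulated annealing, and concluded that it is needed for good synchronizability. Donetti, Hurtado and Muñoz [5] noted that estimates of this kind involve a mean-field approximation. They proved an upper bound on $\lambda_2$ proportional to $1-r$, and found numerically that optimal networks are disassortative, though not maximally so. Related rewiring studies appear in [6].

The optimal value itself is poorly understood. If $\delta$ is the minimum degree, then $\lambda_2\le\delta$ unless the graph is complete [7]. The spectrum of a large uncorrelated network reaches down to $\delta-2\sqrt{\delta-1}$ [8]; see [9] for the normalized Laplacian. The best general existence result known to us is due to Cohen and Maor [10]. It implies that some multigraph with the given degrees has $\lambda_2\ge\delta(1-2\sqrt{\langle k\rangle-1}/\langle k\rangle)$. For a power law this leaves a gap of order $\sqrt\delta$ below the upper bound.

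In this Letter we close that gap and prove that optimization forces negative correlation. The upper bounds apply to every network with the given degrees, without any assumption of randomness.

Our networks are simple, undirected and unweighted. The degree distribution $P$ has finite mean, unbounded support and smallest value $\delta$. For each $N$ we prescribe degrees $k_a\ge\delta$ with even sum, whose empirical distribution and mean tend to those of $P$. It follows that $k_{\max}\to\infty$, that $k_{\max}=o(N)$, and that any $o(N)$ nodes carry $o(N)$ link ends.

Let $\Lambda$ be the largest $\lambda_2$ among networks with these degrees. Limits are taken with $N\to\infty$ first and $\delta\to\infty$ second, and a statement about a limit refers to every accumulation point. For a function $\psi$ of the degree, $r[\psi]$ is the correlation coefficient of its values at the two ends of a random link. The identity function gives Newman's $r$, and step functions give the class coefficients of [4].

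The results are as follows.

**(A) Pure power laws.** *Let $P(k)\propto k^{-\gamma}$ for $k\ge\delta$, with $\gamma>2$. Let $x$ have density $(\gamma-1)x^{-\gamma}$ on $[1,\infty)$, and define $\xi_*$ by $\mathbb E[x;\,x>\xi_*]=\Pr(x\le\xi_*)$. Put*

$$\Delta_+(\gamma)=\frac{\mathbb E[x/(x-1);\,x>\xi_*]}{\mathbb E[x;\,x>\xi_*]},\qquad \alpha=2\int_{\ln2}^\infty\frac{e^{-\tau}}{\tau}\,d\tau=0.757\ldots$$

*Then, in the limit,*

$$0<\Delta_-(\gamma)\le\delta-\Lambda\le\Delta_+(\gamma)<\alpha(\gamma-2),\tag{1}$$

*where $\Delta_-$ is defined by (11) below. Both $\Delta_\pm(\gamma)/\gamma$ tend to $\alpha$ as $\gamma\to\infty$. For $\gamma=3$ we have $\Delta_->0.235$ and $\Delta_+<0.292$.*

*Moreover, for every constant $B$ there is $w_0$ such that all networks with $\lambda_2\ge\delta-B$ have $r[w]<0$ in the limit, where $w(k)=\min\{w_0,\delta/(k-\delta)\}$.*

**(B) Degrees spread on the scale $\sqrt\delta$.** *Write $k=\delta+\sqrt\delta\,t$. Suppose that the law of $t$ converges, together with its mean, to a law $\mu$ of finite mean which contains $0$ in its support and is not a point mass. Let $\varepsilon(\mu)$ be the infimum of those $\varepsilon$ for which there are random variables $u$ and $y$, defined jointly with $t\sim\mu$, such that*

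$$|u|\le1,\quad \mathbb Eu=0,\quad y>0,\qquad \frac1y+\mathbb Ey-u\,\mathbb E[uy]\le t+\varepsilon .\tag{2}$$

*Then $\varepsilon(\mu)<2$ and*

$$\Lambda=\delta-\big(\varepsilon(\mu)+o(1)\big)\sqrt\delta .\tag{3}$$

*All networks with $\lambda_2=\Lambda-o(\sqrt\delta)$ have $r[\psi]<0$ in the limit, for every bounded nondecreasing $\psi(t)$ that is continuous $\mu$-almost everywhere and has positive variance under $\mu$. If the empirical third moment of $t$ stays bounded, they also have Newman's $r<0$.*

Statement (B) includes the scale-free laws $P(k)\propto(k-\delta+\sqrt\delta)^{-\gamma}$ with $\gamma>2$. Both statements are asymptotic in $\delta$. In (A) the constant for a fixed $\gamma$ is bracketed rather than determined, and the negative correlation concerns the monotone function $w$ of the degree, not the degree itself.

The argument has three steps: (i) we divide the nodes into $p$ classes and give a criterion for wiring them with a large $\lambda_2$; (ii) we derive inequalities obeyed by every network; (iii) we optimize the construction and compare it with the inequalities.

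The oscillators obey

$$\dot{\mathbf X}_a=\mathbf F(\mathbf X_a)-\sigma\sum_b\mathcal L_{ab}\,\mathbf H(\mathbf X_b),\qquad \mathcal L=\operatorname{diag}(k)-A,$$

where $A$ is the adjacency matrix. We first check that minimizing $R$ amounts to maximizing $\lambda_2$. Suppose that, for each $\eta>0$, only $o(k_{\max})$ nodes have degree above $\eta k_{\max}$, as happens for independent samples from a power law. The eigenvalue $\lambda_N$ is at least $k_{\max}$ and at most the largest sum of a node's degree and the mean degree of its neighbours [11]. If $k_a\le\eta k_{\max}$, this sum is at most $(1+\eta)k_{\max}$. Otherwise the mean degree of the neighbours is at most $(\eta+o(1))k_{\max}$. Hence $R=(1+o(1))k_{\max}/\lambda_2$ for every wiring as $N\to\infty$.

For the construction, fix $P$ and $p$, and rank the nodes by degree. Divide the first $pn$ of them, where $n=\lfloor N/p\rfloor$, into $p$ consecutive classes of size $n$. Let $d_i$ be the least $k\ge\delta$ with $P([\delta,k])\ge(i-1)/p$. For large $N$, all degrees in class $i$ are at least $d_i$.

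Let $\mathcal H$ be a multigraph on the classes, with $c_{ij}$ links between $i\ne j$ and $c_{ii}/2$ loops at $i$, and with degrees $d_i'=\sum_jc_{ij}\le d_i$. The criterion is this: *if $\lambda_2(\mathcal H)\ge\lambda>0$ and there are numbers $y_i>0$ with*

$$\frac1{y_i}+\sum_jc_{ij}y_j\le d_i'-\lambda\qquad(1\le i\le p),\tag{4}$$

*then $\Lambda\ge\lambda-o(1)$ as $N\to\infty$.* Condition (4) is a simplified, one-sided form of the spectral edge formulas of Lehner [12] and of Garza-Vargas and Kulkarni [13].

To prove the criterion, root the universal covering tree of $\mathcal H$ and give each node the $y$ of its class. For a link from a parent $a$ to a child $b$, use $2f_af_b\le y_bf_a^2+f_b^2/y_b$. Summing over links and applying (4) shows that the Laplacian of the tree is at least $\lambda$.

Now form a random $n$-fold cover of $\mathcal H$, replacing each link or loop by an independent uniform permutation. Its Laplacian eigenvalues are those of $\mathcal H$ together with new ones. By the theorem of Bordenave and Collins [14], the set of new eigenvalues converges in probability, in Hausdorff distance, to the spectrum of the tree Laplacian. The cover is simple with probability bounded away from zero, because this holds independently for each bundle of parallel links [15] and each bundle of loops [16]. So for every $\eta>0$ and large $n$ there is a simple cover with $\lambda_2\ge\lambda-\eta$.

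To reach the prescribed degrees, add as many links as possible on all $N$ nodes, keeping the graph simple and exceeding no $k_a$. The unsaturated nodes are pairwise adjacent, so there are only $o(N)$ of them. A positive fraction of nodes have $k_a>\max_id_i$, so the number of added links is of order $N$.

If some node were unsaturated, parity would give two unsaturated nodes $a,b$, or one node $a=b$ missing at least two links. These nodes and their neighbours carry $o(N)$ link ends, so some added link $a'b'$ avoids them all. Replacing it by $aa'$ and $bb'$ would contradict maximality. All degrees are therefore exact.

Finally, let $Z$ be the set of fewer than $p$ nodes outside the classes. Their degrees tend to infinity. Given $f\perp\mathbf 1$, subtract its mean over the cover to obtain $g$. On links from $a\in Z$ to $b\notin Z$, use $(g_a-g_b)^2\ge\frac{\eta}{1+\eta}g_a^2-\eta g_b^2$. For small $\eta$ and large $N$ this gives

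$$f^T\mathcal Lf\ge(\lambda-\eta-p\eta)\|g\|^2\ge(\lambda-\eta-p\eta)\|f\|^2,$$

which proves the criterion.

The criterion holds for every $\delta$. For example, suppose the median degree $d_2$ is at least $\delta+2\kappa$ for an integer $2<\kappa\le\delta$. Taking $p=2$, $c_{11}=0$, $c_{12}=\delta$, $c_{22}=2\kappa$, $y_1=\kappa/\delta$ and $y_2=1/\kappa$ gives $\Lambda\ge\delta-2\delta/\kappa-o(1)$.

We turn to inequalities for an arbitrary network. Write $\lambda=\lambda_2$ and $s_a=k_a-\lambda\ge0$. Brackets denote averages over nodes, $\langle f,g\rangle=\langle fg\rangle$, and $J$ is the all-ones matrix. The matrix

$$C=\mathcal L-\lambda(I-J/N)=\operatorname{diag}(s)+\lambda J/N-A\tag{5}$$

is positive semidefinite and satisfies $C\mathbf 1=0$. Since $A$ has nonnegative entries,

$$\langle\varphi,C\varphi\rangle\le\langle s\varphi^2\rangle+\lambda\langle\varphi\rangle^2\qquad\text{for }\varphi\ge0.\tag{6}$$

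We shall combine (6) with the Cauchy–Schwarz inequality for $C$, in the spirit of the expander mixing lemma. We also need two inequalities at single nodes. In both, $o(1)$ refers to $N\to\infty$ and is uniform over nodes of bounded degree.

For the first, fix $w_0>0$ and put $w_b=\min\{w_0,\delta/s_b\}$. Let $f$ equal $1$ at $a$, $w_b/\delta$ at each neighbour $b$ of $a$, and $0$ elsewhere. Because $s_bw_b\le\delta$, we have $0\le f^TCf\le s_a-(Aw)_a/\delta+o(1)$. Thus

$$(Aw)_a\le\delta s_a+o(1).\tag{7}$$

The second is an approximate converse of (4), obtained by the cavity method. Fix $K\ge\delta$ and $\eta>0$. We claim that there is a vector $y$, with $y_a=0$ when $k_a>K$ and $0<y_a\le1/\eta$ otherwise, such that

$$\frac1{y_a}+(Ay)_a\le s_a+\eta+\frac1\eta+o(1)\qquad\text{for }k_a\le K.\tag{8}$$

Let $M$ be the principal submatrix of $C+\eta I$ on the nodes of degree at most $K$. Put $G=M^{-1}$ and $y_a=G_{aa}$. Let $M'$ be $M$ with row and column $a$ deleted, and $G'=M'^{-1}$. The spectra of $M$ and $M'$ lie in $[\eta,\Gamma]$, where $\Gamma=3K+\eta$. Hence the series $G'=\Gamma^{-1}\sum_{\ell\ge0}(I-M'/\Gamma)^\ell$ converges uniformly in $N$.

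The matrix $I-M'/\Gamma$ is a symmetric nonnegative matrix with row sums at most $2$, minus a matrix with entries $O(1/N)$. Each fixed power therefore has entries at least $-O(1/N)$, and all entries of $G'$ are at least $-o(1)$. In the Schur complement formula for $G_{aa}$, the term $\lambda J/N$ changes column $a$ by a vector of norm $O(N^{-1/2})$. Summing over neighbours of degree at most $K$, we get

$$\frac1{y_a}=s_a+\eta-\sum_{b,b'\sim a}G'_{bb'}+o(1)\le s_a+\eta-\sum_{b\sim a}G'_{bb}+o(1).$$

Now $G'_{bb}=y_b-G_{ab}^2/G_{aa}$ and $\sum_bG_{ab}^2=(G^2)_{aa}\le G_{aa}/\eta$. This proves (8).

We can now establish (A), starting with the construction. As $\delta\to\infty$, the variable $k/\delta$ converges to $x$ in law and in mean, and $\delta P(\delta+i)\to\gamma-1$ for each fixed $i$. Also $d_i/\delta\to x_i=(1-(i-1)/p)^{-1/(\gamma-1)}$.

Let $l$ be the largest integer with $\sum_{j>l}x_j>l$, and call the classes above $l$ hubs. Convergence of Riemann sums shows that, as $p\to\infty$, we have $x_{l+1}\to\xi_*>1$ and $l/\sum_{j>l}x_j\to1$. Choose integers

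$$c_j=\frac{\delta x_j}{\sum_{j'>l}x_{j'}}+O(1)\quad(j>l),\qquad\sum_{j>l}c_j=\delta.$$

Join each class $i\le l$ to each hub class $j$ by $c_j$ links. For large $p$ and then large $\delta$, we have $\delta\le lc_j\le d_j$. Add loops until every $d_i'$ equals $d_i$ or $d_i-1$. Class $1$ receives none.

Loops do not affect the Laplacian of $\mathcal H$. That Laplacian is a diagonal matrix with entries at least $\delta$, minus a rank-two matrix with one positive eigenvalue. Weyl's inequality gives $\lambda_2(\mathcal H)\ge\delta$.

Take

$$y_1=\frac1\eta,\qquad y_i=\frac{1+\eta}{\delta(x_i-1)}\quad(i\ge2),\qquad\lambda=\delta-\eta-\sum_{j>l}c_jy_j .$$

Then (4) is an equality for $i=1$. For $i\ge2$, its right side divided by $\delta$ tends to $x_i-1$. Its left side divided by $\delta$ is at most $(x_i-1)/(1+\eta)+o(1)$, with an extra term at most $x_i/(\eta l)$ for hubs. Since $x_i/(x_i-1)$ is bounded on the hubs, (4) holds for large $p$ and $\delta$. Letting $\delta\to\infty$, $p\to\infty$ and $\eta\to0$, in that order, gives $\delta-\Lambda\le\Delta_+$.

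The number $\Delta_+$ is the mean of $1/(x-1)$ over link ends with $x>\xi_*$. These are fewer than half of all link ends, because $\Pr(x\le\xi_*)<\mathbb E[x;\,x\le\xi_*]$. At a random link end, $x=e^{\tau/(\gamma-2)}$ with $\tau$ standard exponential. Therefore

$$\Delta_+<(\gamma-2)\,\mathbb E[1/\tau\mid\tau>\ln2]=\alpha(\gamma-2).$$

For $\gamma=3$ one finds $\xi_*=1+\sqrt2$ and

$$\Delta_+(3)=(1+\sqrt2)\ln(1+1/\sqrt2)-1=0.2911\ldots$$

For the opposite bound, consider networks with $\delta-\lambda\to\Delta<\infty$. The vector $w$ in (7) differs uniformly by $O(1/\delta)$ from the function in (A). Its limit is $w=\min\{w_0,1/(x-1)\}$.

Choose $\varphi_0,\dots,\varphi_j\ge0$ with sum $1$. Let $\varphi$ equal $\varphi_i/P(\delta+i)$ on nodes of degree $\delta+i$, and zero on the others. Then $\langle\varphi\rangle\to1$, and (5) and (7) give

$$\delta\langle s\varphi\rangle+o(1)\ge\langle\varphi,Aw\rangle\ge\lambda\langle\varphi\rangle\langle w\rangle-\sqrt{\langle\varphi,C\varphi\rangle\langle w,Cw\rangle}.$$

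Let $Q$ be the limit of $\langle w,Cw\rangle/\delta$ along a subsequence. Using (6), we obtain

$$\mathbb Ew\le\sum_i(\Delta+i)\varphi_i+\sqrt{\Big(1+\frac{\sum_i(\Delta+i)\varphi_i^2}{\gamma-1}\Big)Q}.\tag{9}$$

Put $h=w_0-w\ge0$. Since $C\mathbf 1=0$, we have $\langle w,Cw\rangle=\langle h,Ch\rangle$, and (6) gives

$$Q\le Q_+:=\mathbb E[(x-1)h^2]+(\mathbb Eh)^2.\tag{10}$$

With equal weights $\varphi_i$, it follows that

$$w_0-\mathbb Eh\le\Delta+\frac j2+\sqrt{\Big(1+\frac{\Delta+j/2}{(j+1)(\gamma-1)}\Big)Q_+}.\tag{11}$$

The right side increases with $\Delta$. We define $\Delta_-(\gamma)$ as the least $\Delta\ge0$ that satisfies (11) for all $w_0>0$ and all integers $j\ge0$.

As $w_0\to0$, we have $\mathbb Eh=o(w_0)$ and $Q_+=o(w_0^2)$. So (11) fails at $\Delta=j=0$ for small $w_0$, and $\Delta_->0$. This completes (1).

For $\gamma=3$, take $j=0$ and $w_0=3/4$. With $\mathcal I=2\ln(7/4)-51/49$, direct integration gives

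$$\mathbb Eh=\frac{27}{196}-\mathcal I,\qquad\mathbb E[(x-1)h^2]=\frac{81}{784}+\mathcal I.$$

The left side of (11) exceeds $0.6906$, while its right side at $\Delta=0.235$ is below $0.6901$. Hence $\Delta_-(3)>0.235$.

For $\gamma\to\infty$, write $x=e^{\tau/(\gamma-1)}$ with $\tau$ standard exponential. Take $1/w_0=2^{1/(\gamma-1)}-1$ and $j=\lfloor\sqrt\gamma\rfloor$. Then

$$\frac{w_0}\gamma\to\frac1{\ln2},\qquad\frac{\mathbb Eh}\gamma\to\frac1{2\ln2}-\frac\alpha2,\qquad\mathbb E[(x-1)h^2]=O(\gamma).$$

Since $\Delta_-<\alpha\gamma$, inequality (11) yields $\Delta_-\ge w_0-2\mathbb Eh-o(\gamma)=(\alpha-o(1))\gamma$. The two bounds in (1) thus agree to leading order.

The correlation statement also follows from (9). Let $\Delta\le B$, and let $\omega$ be the limit of $\langle w,Aw\rangle/\delta$. If the limit of $r[w]$ were nonnegative, then

$$\omega\ge\frac{(\mathbb E[xw])^2}{\mathbb Ex}\ge\frac{\gamma-2}{\gamma-1}(\mathbb Ew)^2.$$

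By (5) and $(x-1)w\le1$, this would give

$$Q=\mathbb E[(x-1)w^2]+(\mathbb Ew)^2-\omega\le\mathbb Ew+\frac{(\mathbb Ew)^2}{\gamma-1}.$$

Take $\varphi_i\propto1/(i+1)$, so that $\sum_i(B+i)\varphi_i^2=O(1/\ln j)$. Fix $j$ so large that the factor multiplying $Q$ in (9), evaluated at $\Delta=B$, is smaller than $\gamma-1$. Then (9) bounds $\mathbb Ew$ by a constant depending only on $B$ and $\gamma$. But $\mathbb Ew\to\infty$ as $w_0\to\infty$. For large $w_0$ this is a contradiction, and (A) is proved.

For (B) we first solve the variational problem (2). It is convenient to introduce numbers $Y$ and $m\ge0$, and to consider the conditions

$$\begin{gathered}|u|\le1,\qquad\mathbb Eu=0,\qquad v:=t+\varepsilon-Y+mu>0,\\ \mathbb E\frac1v\le Y,\qquad\mathbb E\frac{1-u}v\le Y-m.\end{gathered}\tag{12}$$

A solution of (2) satisfies (12) with $Y=\mathbb Ey$ and $m=\mathbb E[uy]$, after changing the sign of $u$ if necessary.

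Conversely, suppose that some $y>0$ has $\mathbb Ey\le Y-g$ and $\mathbb E[(1-u)y]\le Y-m-g$, with $g\ge0$. Set $\theta=m/\mathbb E[uy]$ if $\mathbb E[uy]>m$, and $\theta=1$ otherwise. In either case

$$\mathbb Ey-\theta z\,\mathbb E[uy]\le Y-mz-g\qquad\text{for all }|z|\le1.\tag{13}$$

Applied to $y=1/v$, this shows that $(\sqrt\theta\,u,y)$ solves (2) at level $\varepsilon-g$. So (2) and (12) have the same infimum. Moreover, *at $\varepsilon=\varepsilon(\mu)$ the last two inequalities in (12) cannot both be strict.*

Conditions (12) also pass to limits. Suppose that, along a sequence, $t$ converges in law to $\mu$ and the numbers $\varepsilon,Y,m$ converge. Suppose also that $|u|\le1$, $y\ge0$,

$$\mathbb Eu\to0,\qquad\mathbb Ey\le Y+o(1),\qquad\mathbb E[(1-u)y]\le Y-m+o(1),\tag{14}$$

and that $(1/y-v)_+\to0$ in probability. The laws of $(t,u,y)$ are then tight. Any limit has $v\ge1/y>0$, and satisfies (12) by Fatou's lemma. Averaging (2) gives $0\le m\le Y\le\mathbb Et+\varepsilon$, so this argument applies to a minimizing sequence. Hence the infimum is attained.

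Consider any solution of (12) at $\varepsilon=\varepsilon(\mu)$. We claim that $mu$ is not identically zero. Otherwise $v=t+\varepsilon-Y$, and $v\ge t$ because $0$ lies in the support of $\mu$. Choose $t_*>0$ with $\mu((t_*,\infty))>0$, and put $\chi=\mathbf 1_{t\le t_*}-\mu([0,t_*])$. Then $\mathbb E[\chi/v]>0$ and $\mathbb E[\chi/v^2]\in(0,\infty]$. For small $m'>0$, the variable $v'=v+m'\chi$ therefore satisfies

$$\mathbb E\frac1{v'}<Y,\qquad\mathbb E\frac{1-\chi}{v'}<Y-m'.$$

Both inequalities are strict, which is impossible. Since $u=0$, $y=1$ solves (2) at level $2$, the claim also gives $\varepsilon(\mu)<2$.

Next hold $\varepsilon,Y,m$ fixed, and put $v_+=t+\varepsilon-Y+m$. Both $1/v$ and $(1-u)/v=v_+/(mv)-1/m$ are convex in $u$, and their means cannot both be lowered while keeping $\mathbb Eu=0$. A separating hyperplane gives $\beta_1,\beta_2\ge0$ and $\nu$, not all zero, such that $u$ minimizes

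$$\mathbb E\Big[\frac{\beta_1+\beta_2(1-u)}v+\nu u\Big]$$

subject only to $|u|\le1$, $v>0$ and $\mathbb E[1/v]<\infty$. The two $\beta$'s cannot both vanish, since $\mathbb Eu$ can be moved in either direction. The minimization is pointwise, and the derivative of the integrand with respect to $u$ is

$$\nu-\frac{\beta_1m}{v^2}-\beta_2\Big(\frac1v+\frac{m(1-u)}{v^2}\Big)=\nu-\frac{\beta_1m+\beta_2v_+}{v^2}.$$

This is strictly increasing in both $u$ and $t$. Also $\nu>0$, since otherwise $u\equiv1$. Hence $u$ *is a nonconstant, nonincreasing function of $t$*. Explicitly,

$$u(t)=\Big[\frac{\sqrt{\zeta_0+\zeta_1t}-t-\varepsilon+Y}{m}\Big]_{-1}^{1},\tag{15}$$

where the brackets truncate to $[-1,1]$ and $\zeta_0+\zeta_1t=(\beta_1m+\beta_2v_+)/\nu$. The problem (2) is thus reduced to finitely many parameters.

Because $0$ lies in the support of $\mu$, we have $v_+(0)\ge0$. It follows that $\zeta_0,\zeta_1\ge0$, that $\varepsilon\ge Y-m\ge0$, and that $v(t)$ is continuous and nonnegative on all of $[0,\infty)$.

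We now turn this profile into a network. Put $y(t)=1/(v(t)+\eta)$, a bounded continuous function. By (13) there is $\theta\in[0,1]$ such that

$$\frac1{y(t)}+\mathbb Ey-\theta u(t)\,\mathbb E[uy]\le t+\varepsilon+\eta\qquad(t\ge0).\tag{16}$$

Let $t_i=(d_i-\delta)/\sqrt\delta$. The empirical distribution function of the $t_i$ is within $1/p$ of the distribution function of $t$ under $P$. So class averages of bounded continuous functions tend to their $\mu$-averages as $\delta\to\infty$ and then $p\to\infty$. In particular, the mean $\bar u$ of the $u(t_i)$ tends to zero. Set

$$u_i=\frac{u(t_i)-\bar u}{1+|\bar u|},\qquad y_i=\frac{y(t_i)}{\sqrt\delta},\qquad c_{ij}=\Big\lfloor\frac{\delta(1-\theta u_iu_j)}p\Big\rfloor\quad(i\ne j).\tag{17}$$

The row sums are at most $\delta$. Add loops until every $d_i'$ equals $d_i$ or $d_i-1$.

Without rounding, the Laplacian of $\mathcal H$ would be $\delta(I-J/p+\theta uu^T/p)$. Rounding changes it by at most $p$ in norm, so $\lambda_2(\mathcal H)\ge\delta-p$. For fixed $p$ the $t_i$ stay bounded, and the loops contribute $c_{ii}y_i\le\sqrt\delta/(\eta p)+O(1)$. For large $p$ and then large $\delta$, (16) therefore implies (4) with $\lambda=\delta-(\varepsilon+2\eta)\sqrt\delta$. This proves the lower bound in (3).

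The fraction of oriented links running from class $i$ to class $j$ is asymptotically $(1-\theta u_iu_j)/p^2$. This is the neutral mixing matrix minus a rank-one term with a monotone profile. That form was adopted in [4] as a convenient model. We now show that no wiring does better to this order.

Take arbitrary networks with $\lambda=\delta-\varepsilon\sqrt\delta$ and $\varepsilon$ bounded. Apply (8) with $\eta=\delta^{3/8}$, and with $K$ so large that $P((K,\infty))\le1/\delta$. Define

$$\tilde y=\sqrt\delta\,y,\qquad Y=\langle\tilde y\rangle,\qquad m=\langle y,Cy\rangle^{1/2},\qquad\tilde u=\frac{Cy}{m\sqrt\delta},$$

with $\tilde u=0$ if $m=0$. Then $\langle\tilde u\rangle=0$, $\langle\tilde u\tilde y\rangle=m$ and $\tilde y\le\delta^{1/8}$. By (5), $Ay\ge\lambda\langle y\rangle-Cy$ entrywise. So (8) gives

$$\frac1{\tilde y}+\frac\lambda\delta Y-m\tilde u\le t+\varepsilon+o(1)\qquad\text{where }k\le K.\tag{18}$$

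For every $\varphi\ge0$, the Cauchy–Schwarz inequality and (6) give

$$|\langle\varphi\tilde u\rangle|\le\langle\varphi\rangle+\sqrt{\langle s\varphi^2\rangle/\delta}.\tag{19}$$

Let $u$ be $\tilde u$ truncated to $[-1,1]$. Apply (19) to the indicators of $\{\tilde u>1\}$ and $\{\tilde u<-1\}$. Since $\langle s\rangle=O(\sqrt\delta)$, we obtain $\langle|\tilde u-u|\rangle=O(\delta^{-1/4})$. Consequently

$$\langle u\rangle=o(1),\qquad\langle u\tilde y\rangle=m+o(1),\qquad m\le Y+o(1).$$

By (19), the nodes with $k>K$ contribute $o(1)$ to $\langle\tilde u\rangle$. Averaging (18) then shows that $Y$, and hence $m$, is bounded.

The values of $(t,u,\tilde y)$ at a uniformly chosen node now meet all the hypotheses stated with (14). Every limit therefore satisfies (12), and $\varepsilon\ge\varepsilon(\mu)$. This completes (3).

Suppose finally that the networks are asymptotically optimal, so that $\varepsilon\to\varepsilon(\mu)$. Every limit of $u$ is then a nonconstant, nonincreasing function of $t$. Take $\psi$ as in (B), shifted so that $\langle k\psi\rangle=0$. Then $r[\psi]=\langle\psi,A\psi\rangle/\langle k\psi^2\rangle$ and $\langle\psi\rangle=o(1)$. By (5) and the Cauchy–Schwarz inequality,

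$$\langle\psi,A\psi\rangle=o(\delta)-\langle\psi,C\psi\rangle\le o(\delta)-\delta\langle\psi\tilde u\rangle^2.$$

In the limit this gives

$$r[\psi]\le-\frac{\operatorname{Cov}(\psi,u)^2}{\operatorname{Var}\psi}<0,\tag{20}$$

because two nonconstant monotone functions of one variable have nonzero covariance.

If $\langle t^3\rangle$ is bounded, the same argument applies to $\psi=t$. Indeed, $\langle s\psi^2\rangle=O(\sqrt\delta)$ and the second moments converge. Inequality (19) with $\varphi=(t-T)_+$ shows that the contribution of the tail to $\langle t\tilde u\rangle$ vanishes as $T\to\infty$. Thus Newman's $r$ is negative in the limit, and (B) is proved.

To conclude, the smallest eigenratio compatible with a scale-free degree sequence is asymptotically $k_{\max}/\Lambda$, where for large minimum degree $\Lambda$ is given by (1) or (3). For pure power laws, wiring the low-degree nodes to the hubs reduces the shortfall $\delta-\lambda_2$ from order $\sqrt\delta$ to a constant, and no wiring removes it. For degrees spread on the scale $\sqrt\delta$, the optimum is reached by the rank-one mixing (17) with the profile (15). In both regimes, negative degree correlation, whose emergence was seen numerically in [4], is a necessary property of optimal networks.

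---

[1] M. Barahona and L. M. Pecora, Phys. Rev. Lett. **89**, 054101 (2002).

[2] T. Nishikawa, A. E. Motter, Y.-C. Lai and F. C. Hoppensteadt, Phys. Rev. Lett. **91**, 014101 (2003).

[3] M. E. J. Newman, Phys. Rev. Lett. **89**, 208701 (2002).

[4] M. di Bernardo, F. Garofalo and F. Sorrentino, arXiv:cond-mat/0506236.

[5] L. Donetti, P. I. Hurtado and M. A. Muñoz, J. Phys. A **41**, 224008 (2008); arXiv:0710.4886.

[6] P. Van Mieghem, H. Wang, X. Ge, S. Tang and F. A. Kuipers, Eur. Phys. J. B **76**, 643 (2010).

[7] M. Fiedler, Czechoslovak Math. J. **23**, 298 (1973).

[8] A. N. Samukhin, S. N. Dorogovtsev and J. F. F. Mendes, Phys. Rev. E **77**, 036115 (2008).

[9] A. Dogon and G. Maor, arXiv:2611.09732.

[10] Cohen and Maor, RANDOM 2026, Theorem 1, as restated in [9].

[11] R. Merris, Linear Algebra Appl. **285**, 33 (1998).

[12] F. Lehner, Amer. J. Math. **121**, 453 (1999).

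[13] J. Garza-Vargas and A. Kulkarni, arXiv:1912.10137.

[14] C. Bordenave and B. Collins, Ann. of Math. **190**, 811 (2019); arXiv:1801.00876.

[15] P. Erdős and I. Kaplansky, Amer. J. Math. **68**, 230 (1946).

[16] C. Greenhill, S. Janson, J. H. Kim and N. C. Wormald, Combin. Probab. Comput. **11**, 273 (2002).
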